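# Coherent molecule formation in fermionized atom chains near inelastic confinement-induced resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent molecule formation at an inelastic confinement-induced resonance has been observed and calculated for two atoms, while additional atoms are expected to turn it into loss. We extend it to any fixed number $N$ of atoms in a strongly elongated trap. Barring an accidental threshold resonance, atoms and molecules are then impenetrable, and destructive collisions become slower than the conversion. For the resulting zero-range model we prove that the two-body resonance splits into lines belonging to the bonds of the atomic spin chain. Each line drives Rabi oscillations of the singlet component on its bonds. The two-body position and coupling are the only inputs. We give all line positions and Rabi frequencies in closed form for $N=3$ and $N=4$. For every $N$ we obtain a ladder law, three sum rules and bounds on the highest line.

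---

Whether a coherent two-body process survives among further particles is a basic question of few-body physics. One dimension is a favorable setting, because slow particles reflect from each other and rarely come close. Atoms in a tight waveguide reach this fermionized regime [1] at the *elastic* confinement-induced resonance (CIR) [2]. They then keep their order along the axis, and their spins form a Heisenberg chain [3], as realized with a few $^6$Li atoms [4].

Real waveguides are anharmonic, so an unbound pair also couples to molecules with excited center-of-mass (COM) motion [5]. These *inelastic* CIRs [6] explain the split loss features of Ref. [7]. Sala *et al.* [8] isolated the mechanism with exactly two atoms. They observed Rabi oscillations between pair and molecule and reproduced them by exact diagonalization. The two-body theory has since been extended to general single wells [9] and to multiwell potentials [10], and the resonances have been seen in three-dimensional lattices [11]. For larger systems, Ref. [8] describes the molecule as an intermediate step towards collisional loss. To our knowledge, coherent conversion at an inelastic CIR has been treated only for one pair.

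In this work we treat $N$ atoms. We build on one-dimensional (1D) two-channel models [12], on the suppression of close encounters by fermionization [13], and on the hyperspherical description of impenetrable particles with unequal masses [14]. The new results are the $N$-atom Rabi law and its spectrum of couplings.

We consider spin-1/2 fermions with a short-range $s$-wave interaction $U$,

$$
H_{\rm 3D}=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+V_\perp(x_i,y_i)+\frac{m\omega_z^2z_i^2}{2}\Big]+\sum_{i<k}U(|\mathbf r_i-\mathbf r_k|).\tag{1}
$$

The potential $V_\perp$ is weakly anharmonic, with frequency scale $\omega_\perp=\eta\,\omega_z$. We set $\hbar=m=\omega_z=1$, so that the transverse length is $d_\perp\sim\eta^{-1/2}$. Near an isolated inelastic CIR, the 1D scattering length at collision energy $E$ is

$$
a_{\rm 1D}(E)=a_{\rm bg}+\frac{w^2}{E-\delta},\qquad a_{\rm bg}=O(d_\perp).\tag{2}
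$$

The molecular energy $\delta$ is tuned magnetically, and $w$ is set by the anharmonicity. Two trapped atoms are resonant at $\delta=3/2$, with coupling $W_2=(2/\pi)^{1/4}w$. This is the coupling studied in Ref. [8], and we take it as given. At fixed $N$, we work in the regime

$$
\eta^{-1/2}\ll W_2\ll1 .\tag{3}
$$

We assume that atom–molecule, molecule–molecule and three-atom collisions have no accidental zero-energy resonance. For an atom and a molecule without transverse excitation, finite scattering lengths were found in Ref. [15]. For the excited molecule the assumption is generic, but we have not verified it. Under this assumption, collisional shifts and losses are $O(\eta^{-1/2})$ and hence small compared with $W_2$. This reduction is a standard low-energy argument, given in the Supplemental Material, and not a mathematical theorem. The statements about the reduced model are proved there.

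To define the model, order the atoms as $z_1\le\dots\le z_N$. Bond $j$ has length $r_j=z_{j+1}-z_j$, and $P_j$ projects its two spins onto the singlet. Let $M$ be a set of non-adjacent bonds that have become molecules of mass 2. The corresponding amplitude $\psi_M$ is a singlet on these bonds. With $h_M$ the oscillator Hamiltonian of the atoms and molecules,

$$
\psi_M\big|_{r_j=0}=-w\,\psi_{M\cup j},\tag{4}
$$

$$
(H\psi)_M=(h_M+|M|\delta)\psi_M+w\sum_{j\in M}P_j\,\partial_{r_j}\psi_{M\setminus j}\big|_{r_j=0}.\tag{5}
$$

The derivative is taken at fixed pair center. We put $\psi_{M\cup j}=0$ if $j$ is adjacent to a bond in $M$, which makes molecules impenetrable. Equation (4) is an interior-boundary condition in the sense of Ref. [16]. Identical bosons are covered by setting $P_j=1$.

At $w=0$ the lowest atomic level has energy $N^2/2$. Its states are $\psi_F\chi$, where $\psi_F$ is the ground-state Slater determinant, normalized on the ordered region, and $\chi$ is any spin state. The axial COM separates exactly and stays in its ground state.

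A molecule on bond $j$ and the $n=N-2$ remaining atoms move in a cone $C_j$ with hard walls. Their energies are $\delta+\nu+2k+(N-1)/2$. Here $k=0,1,\dots$, and $\nu$ is the degree of a homogeneous harmonic function vanishing on the walls. A line therefore appears at each of the following shifts from the two-body resonance:

$$
\Delta\equiv\delta-\tfrac32=\kappa-\nu-2k,\qquad \kappa=\tfrac12N(N-1)-1 .\tag{6}
$$

We define the strength of a line on bond $j$ by

$$
s_j=\sqrt{\pi/2}\,\sum_\phi|\langle\phi|F_j\rangle|^2,\qquad F_j=\partial_{r_j}\psi_F\big|_{r_j=0},\tag{7}
$$

where $\phi$ runs over an orthonormal basis of the resonant states in $C_j$.

Our main result is the following. Detune from a line by $\varepsilon=O(w)$. Start in $\psi_F\chi$, where $\chi$ is an eigenvector of $\sum_js_jP_j$ with eigenvalue $\Lambda$. The probability of finding a molecule is then

$$
p_{\rm mol}(t)=\frac{W_N^2}{\Omega^2}\sin^2\Omega t+O(w+w^2t),\qquad
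\Omega=\sqrt{W_N^2+\frac{\varepsilon^2}{4}},\qquad W_N=W_2\sqrt\Lambda ,\tag{8}
$$

with the first term absent if $\Lambda=0$. The only condition is that no level with two or more molecules is resonant at the same $\delta$. This always holds for $N\le4$, and for every $N$ if all spins but one are aligned.

For $N=2$, Eq. (8) is the Rabi law of Ref. [8]. For larger $N$, conversion on resonance remains complete whenever $\Lambda>0$, but it depends on the spin state. Fully symmetric spin states are dark, and the mirror bonds $j$ and $N-j$ share their lines. On a line belonging to the central bond alone, a pulse of duration $\pi/2W_N$ creates a molecule with probability $\langle P_j\rangle$. A pulse twice as long applies $1-2P_j$, which swaps the two spins.

For every $N$ the lines form ladders of spacing 2, with strengths

$$
s_{j\nu k}=\sigma_jA_{j\nu}R_k(\nu),\qquad
R_k(\nu)=\frac{\Gamma\big(\frac{\kappa+\nu+n}{2}\big)^2}{\Gamma(\kappa+\frac n2)\,\Gamma(\nu+\frac n2)}\;
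\frac{\big[\big(\frac{\nu-\kappa}{2}\big)_k\big]^2}{k!\,(\nu+\frac n2)_k}.\tag{9}
$$

Here $(x)_k$ is the rising factorial, $A_{j\nu}$ is a squared angular overlap, and $\sum_\nu A_{j\nu}=\sum_kR_k=1$. The total strength of a bond is $\sigma_j=\sqrt{\pi/2}\,\|F_j\|^2$. This is exactly its Heisenberg exchange constant [3], divided by that of two atoms.

The weight, centroid and width of the whole spectrum follow from three sum rules. For $\gamma=0,1,2$,

$$
\sum_{\rm lines}\sum_j s_j\Delta^\gamma=\sum_{0\le a<b<N}\ \sum_{l}(2l)^\gamma\frac{(3/2)_l}{l!}\,t_{abl},\qquad
t_{abl}=\frac{(a+b-2l-1)!\,(2l+1)!}{2^{a+b-1}\,a!\,b!}\,c_{abl}^2 .\tag{10}
$$

The sum runs over $1\le 2l+1\le a+b$, and $c_{abl}$ is the coefficient of $x^{2l+1}$ in $(1-x)^a(1+x)^b$. These moments are unchanged if the hard core of the molecule is replaced by another point interaction.

For all $N\ge3$ the highest line has nonzero strength and obeys

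$$
n+\frac{n(n-1)}{6n+3}\le\Delta_{\max}\le\frac{3n}{2}.\tag{11}
$$

All lines of the two end bonds satisfy $\Delta\le n$. The upper edge of the resonance thus moves linearly with the atom number, and for $N\ge4$ it addresses only interior bonds.

For three atoms both bonds have the lines

$$
\Delta=1-2k,\qquad s=\frac{9}{2\pi}\,\frac{[(-1/2)_k]^2}{k!\,(3/2)_k}.\tag{12}
$$

The two spin doublets have $\Lambda=3s/2$ and $\Lambda=s/2$, so their Rabi frequencies differ by a factor $\sqrt3$.

For four atoms the cones are wedges. The opening angle is $\theta=\arctan\sqrt2$ for the outer bonds and $\theta=\arccos(1/3)$ for the inner one. With $\nu=\ell\pi/\theta$ and $\ell=1,2,\dots$,

$$
\Delta=5-\nu-2k,\qquad
s=\frac{5120\,c}{3\pi\theta}\left[\frac{\nu(2\nu^2-17)}{(\nu^2-1)(\nu^2-9)(\nu^2-25)}\right]^2R_k(\nu).\tag{13}
$$

For the outer bonds $c=1$, and the nonzero eigenvalues are $\Lambda=2s$ and $\Lambda=s$. For the inner bond $\Lambda=s$, with $c=4$ for odd $\ell$ and $c=0$ for even $\ell$. No two of these lines coincide. Table I lists the strongest ones.

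| $N$ | bonds | $\Delta$ | $s$ | $W_N/W_2$ |
|---|---|---|---|---|
| 3 | 1, 2 | 1 | $9/(2\pi)$ | 1.47, 0.85 |
| 3 | 1, 2 | −1 | $3/(4\pi)$ | 0.60, 0.35 |
| 4 | 2 | 2.448 | 1.98 | 1.41 |
| 4 | 1, 3 | 1.711 | 1.76 | 1.88, 1.33 |
| 4 | 2 | 0.448 | 0.84 | 0.91 |
| 4 | 1, 3 | −0.289 | 0.30 | 0.78, 0.55 |
| 4 | 1, 3 | −1.577 | 0.15 | 0.56, 0.39 |
| 4 | 2 | −2.656 | 0.09 | 0.29 |

*Table I. Line shifts (in units of $\hbar\omega_z$), strengths and resonant Rabi frequencies, evaluated from Eqs. (12) and (13). For each $N$ the listed lines carry 99% of the total strength.*

For three atoms the hard-core assumption can be dropped in the first-order coupling. Arbitrary real atom–molecule scattering lengths move the lines, but the strength of each line is fixed by its position:

$$
s(\Delta)=\frac{9\,\Gamma(\Delta-2)}{2^{\Delta+1}\,\Gamma(1+\frac\Delta2)^2\,\big[\Psi(\frac{\Delta-1}{2})-\Psi(\frac\Delta2-1)\big]},\qquad \Psi=\Gamma'/\Gamma .\tag{14}
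$$

Here $\Lambda=3s/2$ for odd and $\Lambda=s/2$ for even atom–molecule waves.

At fixed transverse confinement, the conversion rate scales as $\omega_z^{3/4}$ and the collision rate as $\omega_z^{3/2}$. Opening the axial trap therefore favors coherence. The trap of Ref. [8] has $W_2\approx0.05$ and $\eta^{-1/2}\approx0.3$, so it lies outside regime (3), and we do not predict its damping. The same transverse trap with $\eta=10^3$ gives about 0.16 and 0.03. All our predictions are relative to the measured two-body line. They neither depend on nor explain the 4.3 G offset of the calculation in Ref. [8].

In conclusion, coherent molecule formation at an inelastic CIR is not restricted to an isolated pair. In regime (3), and under the stated threshold assumption, it persists for any fixed atom number, with positions and couplings determined by the two-body resonance. It also offers a way to measure and manipulate singlets on selected bonds of an atomic spin chain. Our error bounds are not uniform in $N$, and the thermodynamic limit remains open.

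## Supplemental Material

### Reduction to the one-dimensional model

At distances of order $d_\perp$ the axial potential is negligible, so a close pair obeys the two-body waveguide problem. Let $\Phi$ be the normalized COM-excited molecule and let $\Pi$ project onto its complement. In the singlet channel, on the half-space $r>0$, a low-energy solution has the form $\psi'(0)\,u+\phi\,(v+\Phi)$, where

$$
\Pi(H_{\rm 3D}-E)u=0,\qquad \Pi(H_{\rm 3D}-E)v=-\Pi H_{\rm 3D}\Phi .
$$

For $d_\perp\ll r\ll1$, both functions are proportional to the transverse ground state, with $u\to r-a_{\rm bg}$ and $v\to v_0$. Green's identity for $u$ and $v$ gives $v_0=-\langle u|H_{\rm 3D}|\Phi\rangle\equiv-w$. Together with the projection onto $\Phi$, this yields

$$
\psi(0)=-a_{\rm bg}\psi'(0)-w\phi,\qquad (E-\delta)\phi=w\psi'(0),\tag{S1}
$$

where $\delta$ includes the level shift. Eliminating $\phi$ gives Eq. (2). For an isolated resonance the parameters vary with $E$ only on the scale $\eta$.

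The other particles are typically at distances of order 1 and enter Eq. (S1) as spectators. Triplet pairs vanish at contact. Equations (4) and (5) follow once three effects are dropped.

1. *Background scattering.* It adds the Heisenberg term $a_{\rm bg}\sum_j\|F_j\|^2P_j=O(\eta^{-1/2})$.

2. *Collisions involving molecules.* At low energy the even and odd waves obey $\phi=-a_\pm\partial\phi$ at contact. The imaginary parts of $a_\pm$ include all decay channels, and our assumption means $a_\pm=O(d_\perp)$. Relative to a hard wall, each contact shifts a level by a complex amount of order $a_\pm\int|\partial\phi|^2=O(\eta^{-1/2})$. Equivalently, an atom is within $d_\perp$ of the molecule with probability $O(d_\perp^3)$, and the local energy scale is $d_\perp^{-2}$.

3. *Three-atom encounters.* Since $\psi_F$ has a cubic zero there, they have probability $O(d_\perp^8)$. They give a recombination rate $O(d_\perp^6)$ and a direct conversion amplitude $O(d_\perp^{-2}\,d_\perp^{4}\,d_\perp^{3/2})=O(\eta^{-7/4})$.

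All three are negligible against $W_2$ in regime (3).

### Derivation of the Rabi law

As coordinates for $\psi_M$ we use the total COM and the lengths $r_i\ge0$ with $i\notin M$. The Jacobian is 1. Let $\mathcal Q$ be the space of states with finite kinetic and potential energy, without boundary conditions. Let $q$ be the sum of the energy forms of $h_M+|M|\delta$. We define $H$ as the self-adjoint operator of $q$ on the closed subspace $\mathcal Q_w$ where Eq. (4) holds. Integration by parts gives Eq. (5).

To remove $w$ from the domain, define

$$
(X_j\psi)_M=e^{-r_j^2}\,\psi_{M\cup j}\quad(j\notin M),\qquad (X_j\psi)_M=0\quad(j\in M).
$$

These operators are bounded on the Hilbert space and on $\mathcal Q$. They commute, and $X_j^2=0$. Equation (4) says that $(1+wX_j)\psi$ vanishes at $r_j=0$, and every $X_i$ with $i\ne j$ preserves this property. Hence $T=\prod_j(1-wX_j)$ maps the hard-wall space $\mathcal Q_0$ bijectively onto $\mathcal Q_w$.

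The form $q(Tu,Tv)$ on the fixed domain $\mathcal Q_0$ is polynomial in $w$ and $\varepsilon$. For small parameters it defines an analytic family $\tilde H$ of type (B) [17]. Therefore

$$
(H-\zeta)^{-1}=T\,(\tilde H-\zeta\,T^\dagger T)^{-1}\,T^\dagger
$$

is analytic for $\zeta$ on a small circle around $E_0=N^2/2$.

The spectrum at $w=0$ is discrete, so degenerate perturbation theory applies. An isometry $S=1+O(w)$ maps the resonant eigenspace onto the perturbed spectral subspace, with

$$
S^\dagger HS=E_0+H_1+O(w^2).
$$

Here $H_1$ is the first-order part of $(q-E_0)(Tu,Tv)$. Corrections to $u$ and $v$ within $\mathcal Q_0$ do not contribute to it, because $u$ and $v$ are unperturbed eigenvectors.

By hypothesis, the resonant space contains only atomic states $\psi_F\chi$ and one-molecule states $\phi\xi$, with $\xi=P_j\xi$ for a molecule on bond $j$. Every $X_i$ annihilates the atomic states. The function $X_j\phi\xi$ is purely atomic, equals $\phi\xi$ at $r_j=0$, and vanishes on the other walls. Green's formula gives

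$$
\langle\phi\xi|H_1|\psi_F\chi\rangle=-w\,(q-E_0)(X_j\phi\xi,\psi_F\chi)=w\,\langle\phi|F_j\rangle\langle\xi|P_j\chi\rangle .\tag{S2}
$$

The atomic block of $H_1$ is zero, and the molecular block is $\varepsilon$. The off-diagonal block $B$ given by Eq. (S2) satisfies

$$
B^\dagger B=w^2\sum_{j,\phi}|\langle\phi|F_j\rangle|^2P_j=W_2^2\sum_js_jP_j .
$$

If $\Lambda=0$, then $B\chi=0$. Otherwise $\chi$ and $B\chi$ span an invariant two-level system with coupling $W_2\sqrt\Lambda$. Replacing $S$ by 1 changes the evolving state by $O(w)$, and dropping the remainder changes it by $O(w^2t)$. This proves Eq. (8). If all spins but one are aligned, two disjoint singlets cannot occur, so the hypothesis holds automatically.

### Line positions and radial overlaps

Let $Z$ be the position of the molecule, and let $y_1<\dots<y_n$ now denote the axial positions of the other atoms. Differentiating the Vandermonde form of $\psi_F$ gives

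$$
F_j=\mathcal N\prod_i(y_i-Z)^2\prod_{i<k}(y_k-y_i)\,e^{-Z^2-\sum_iy_i^2/2},\qquad
\mathcal N^{-2}=\frac{\pi^{N/2}\prod_{k<N}k!}{2^{N(N-1)/2}} .\tag{S3}
$$

The polynomial is translation invariant and homogeneous of degree $\kappa$. For $N=2$ we have $F_1=\sqrt{2/\pi}\,e^{-Z^2}$. This is the molecular ground state times $(2/\pi)^{1/4}$, which gives $W_2$ and the resonance condition $\delta+\frac12=2$.

In the coordinates $(\sqrt2Z,y)$ the one-molecule Hamiltonian $h$ is an isotropic oscillator. After the COM is removed, its eigenfunctions in $n$ dimensions are [14]

$$
\rho^\nu\,Y_\nu\,L_k^{(\beta)}(\rho^2)\,e^{-\rho^2/2},\qquad \beta=\nu+\tfrac n2-1,
$$

where $Y_\nu$ is a Dirichlet eigenfunction on the spherical section of $C_j$. For $n=1$ the cone is a half-line and $\nu=1$. Equating the energy with $N^2/2$ gives Eq. (6).

The radial part of $F_j$ is $\rho^\kappa e^{-\rho^2/2}$. We use

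$$
\int_0^\infty t^{x-1}e^{-t}L_k^{(\beta)}(t)\,dt=\Gamma(x)\frac{(\beta+1-x)_k}{k!},\qquad x=\frac{\kappa+\nu+n}{2}.
$$

The two squared radial norms are $\Gamma(\kappa+n/2)/2$ and $\Gamma(k+\beta+1)/(2\,k!)$. The normalized squared overlap is then $R_k(\nu)$ of Eq. (9). We call $A_{j\nu}$ the squared overlap of the normalized angular parts. Both sum to 1 by completeness.

### Sum rules

Put $E_*=(N^2-3)/2$, so that $\Delta$ is the eigenvalue of $E_*-h$. Let $F$ be the function (S3) on the union of the cones. The left side of Eq. (10) is $\sqrt{\pi/2}$ times

$$
\|F\|^2,\qquad \langle F|(E_*-h)F\rangle,\qquad \|(E_*-h)F\|^2
$$

for $\gamma=0,1,2$, respectively. Both $F$ and its gradient vanish at $Z=y_i$. Thus $F$ lies in the domain of $h$ for any atom–molecule point interaction, and $hF$ is always the same function. We may therefore evaluate the three quantities for a transparent molecule.

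Expand $\psi_F$ in the orbitals $a<b$ of the converting pair. The complementary determinants are orthonormal. The antisymmetrized pair decomposes into states with relative quantum number $2l+1$ and COM quantum number $a+b-2l-1$. Rotating the two creation operators by $45^\circ$ gives the weights $t_{abl}$.

The squared slope at contact of the relative state $2l+1$ is $(3/2)_l/l!$ times that of the state 1. Each resulting term of $F$ is an eigenfunction of the transparent $h$ with $E_*-h=2l$, and the terms are orthogonal. This proves Eq. (10). The three sums are $27/8$, $9/4$, $9/2$ for $N=3$, and $475/64$, $159/16$, $117/4$ for $N=4$.

### Bounds on the highest line

The ground state of each cone is positive, as is $F_j$. The highest line of every bond therefore has nonzero strength.

Let $f_\alpha=\prod_i|y_i-Z|^\alpha\prod_{i<k}(y_k-y_i)$ and $u_i=1/(y_i-Z)$. The Vandermonde factor is harmonic, and $(u_i-u_k)/(y_i-y_k)=-u_iu_k$. For $\nabla^2=\frac12\partial_Z^2+\sum_i\partial_{y_i}^2$ this gives

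$$
\frac{\nabla^2f_\alpha}{f_\alpha}=\alpha\big(\alpha-\tfrac12\big)\sum_iu_i^2+\tfrac12\alpha(\alpha-2)\Big(\sum_iu_i\Big)^2 .\tag{S4}
$$

With $G$ the Gaussian in Eq. (S3), homogeneity implies

$$
(E_*-h)f_\alpha G=\Big[(2-\alpha)n+\frac{\nabla^2f_\alpha}{2f_\alpha}\Big]f_\alpha G .
$$

A positive function with $hf\ge Ef$ bounds the Dirichlet spectrum from below by $E$ [18]. For $\alpha=1/2$, Eq. (S4) is nonpositive in every cone, so $\Delta\le3n/2$. For $\alpha=1$ it equals $-\sum_{i<k}u_iu_k$. This is nonpositive in the end cones, where all $u_i$ have the same sign, so $\Delta\le n$ there.

For the lower bound we use $f_1G$ as a trial state on all cones together. With $Q(Z)=\prod_i(Z-y_i)$, the variational principle gives

$$
\Delta_{\max}\ge n-\tfrac14\langle Q''/Q\rangle .
$$

Write $Q(Z)\prod_{i<k}(y_k-y_i)$ as a determinant of Hermite polynomials. By orthogonality, the average of $Q(Z)Q(Z')$ over $y$ is proportional to $\sum_{k=0}^nH_k(Z)H_k(Z')/(2^kk!)$. We also have $H_k''=4k(k-1)H_{k-2}$ and [19]

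$$
\int H_k^2\,e^{-2Z^2}dZ=2^{k-1/2}\Gamma(k+\tfrac12),\qquad
\int H_kH_{k-2}\,e^{-2Z^2}dZ=-2^{k-3/2}\Gamma(k-\tfrac12).
$$

Consequently,

$$
-\tfrac14\langle Q''/Q\rangle=\frac{\sum_{k=2}^n\Gamma(k-\frac12)/(k-2)!}{2\sum_{k=0}^n\Gamma(k+\frac12)/k!}=\frac{n(n-1)}{6n+3}.
$$

The last step uses $\sum_{k=0}^n\Gamma(k+x)/k!=\Gamma(n+x+1)/(x\,n!)$. This proves Eq. (11).

### Three atoms

Under the weight $G^2$, whose integral is $\pi/\sqrt2$, the distance $y-Z$ has fourth moment $27/16$. With $\mathcal N^2=4\pi^{-3/2}$ we find $\sigma_1=\sigma_2=27/16$. Equation (9) with $\kappa=2$ and $\nu=n=1$ then gives Eq. (12). The operator $P_1+P_2$ has the eigenvalues $3/2$ and $1/2$ on the doublets and vanishes on the quartet.

For finite real $a_\pm$, the relative wave function on each side is the parabolic cylinder function $D_\nu(x)$, with $x=2|y-Z|/\sqrt3$, as in the two-body solution of Ref. [20]. The boundary condition and the resonance condition read

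$$
a_\pm=\sqrt{\tfrac38}\;\frac{\Gamma(-\nu/2)}{\Gamma\big((1-\nu)/2\big)},\qquad \Delta=2-\nu .
$$

The relative part of $F$ is proportional to $x^2e^{-x^2/4}$, which has squared norm $3\sqrt{\pi/2}$ on the half-line. The remaining integrals are [19]

$$
\int_0^\infty x^2e^{-x^2/4}D_\nu\,dx=\frac{\sqrt\pi\,2^{(\nu-1)/2}}{\Gamma(2-\frac\nu2)},\qquad
\int_0^\infty D_\nu^2\,dx=\frac{\sqrt\pi}{2^{3/2}}\,\frac{\Psi(\frac{1-\nu}{2})-\Psi(-\frac\nu2)}{\Gamma(-\nu)} .
$$

Multiplying the normalized squared overlap by $27/16$ gives Eq. (14), with integer $\Delta$ understood as a limit. At $\Delta=1$ it returns $9/(2\pi)$.

The spin states with a singlet on bond 1 and on bond 2 have overlap $-1/2$ when the remaining spin is the same. The even and odd waves thus acquire the factors $1/2$ and $3/2$. This extension uses the first-order matrix element (S2). We claim the error bound of Eq. (8) only for hard cores.

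### Four atoms

Introduce polar coordinates by $\rho\sin\vartheta=(y_2-y_1)/\sqrt2$ and $\rho\cos\vartheta=(y_1+y_2)/2-Z$, with $0<\vartheta<\pi$. The atom–molecule walls lie at $\vartheta_1=\arctan\sqrt2$ and $\pi-\vartheta_1$. The inner wedge therefore has opening $\pi-2\vartheta_1=\arccos(1/3)$.

The polynomial in Eq. (S3) is $\sqrt2\,\rho^5g(\vartheta)$, where

$$
g=\tfrac14\sin\vartheta\,(3\cos^2\vartheta-1)^2=\tfrac1{64}\,(10\sin\vartheta+3\sin3\vartheta+9\sin5\vartheta).
$$

With $\mathcal N^2=16/(3\pi^2)$, the COM and radial integrations give $\sigma_j=(320/\pi)\int_{C_j}g^2\,d\vartheta$.

On a wedge $(\vartheta_a,\vartheta_b)$ of opening $\theta$, the angular eigenfunctions are $\sqrt{2/\theta}\,\sin\nu(\vartheta-\vartheta_a)$ with $\nu=\ell\pi/\theta$. Two integrations by parts give

$$
\int_{\vartheta_a}^{\vartheta_b}\sin(p\vartheta)\,\sin\nu(\vartheta-\vartheta_a)\,d\vartheta=\nu\,\frac{\sin p\vartheta_a-(-1)^\ell\sin p\vartheta_b}{\nu^2-p^2}.
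$$

At either atom–molecule wall, $\sin p\vartheta$ equals $\sqrt{2/3}$ times $1$, $1/3$ and $-11/9$ for $p=1,3,5$. Each such wall thus contributes

$$
\frac{\sqrt{2/3}\;\nu}{64}\Big[\frac{10}{\nu^2-1}+\frac1{\nu^2-9}-\frac{11}{\nu^2-25}\Big]
=-\frac{2\sqrt{2/3}\;\nu\,(2\nu^2-17)}{(\nu^2-1)(\nu^2-9)(\nu^2-25)}
$$

to the integral of $g\sin\nu(\vartheta-\vartheta_a)$. An outer wedge has one such wall. In the inner wedge the two contributions add for odd $\ell$ and cancel for even $\ell$. Squaring and multiplying by $(2/\theta)(320/\pi)R_k(\nu)$ gives Eq. (13).

It remains to exclude coincidences. The number $x=\arccos(1/3)/\pi$ is irrational by Niven's theorem. Since $e^{i\pi x}$ is algebraic, $x$ is transcendental by the Gelfond–Schneider theorem [21]. The exponents are $\ell/x$ for the inner bond and $2\ell'/(1-x)$ for the outer bonds. An integer difference between two of them with different labels would make $x$ algebraic, so all lines are distinct.

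The two-molecule levels lie at $2\delta$ plus an integer. They could be resonant only for integer $2\Delta$, which never occurs on a line. The hypothesis of Eq. (8) therefore holds for all four-atom lines.
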